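\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\tlambda}{\tilde{\lambda}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the shape recovery formulas\\
for an elastic inclusion from elastic moment tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
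\maketitle

\begin{abstract}
Cho and Lim expressed the Fourier coefficients of the boundary of a nearly
circular elastic inclusion in terms of its elastic moment tensors (EMTs), with an
error $O(\eps^{1+\delta})$ for some $\delta>0$, where $\eps$ is the size of the
perturbation of the disk. We give a short proof of their formulas. We write down
one explicit trial displacement and bound its residual by an integration by parts.
This single computation solves the transmission problem for the disk and also
controls the solution for the perturbed disk. No regularity theory, expansion of
layer potentials, or general shape derivative formula is needed. The proof applies
to Lipschitz perturbations and gives the optimal error $O(\eps^2)$.
\end{abstract}

\section{Introduction}
We study how the shape of an inclusion in a plane elastic body can be read from
the field that it induces at a distance. The inclusion is a bounded, simply
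connected Lipschitz domain $\Om$ with Lam\'e constants $(\tlambda,\tmu)$, and the
rest of the plane has Lam\'e constants $(\lambda,\mu)$. The four constants are
known. Write $\CC_1$ and $\CC_0$ for the respective isotropic elastic tensors,
$\CC_\Om=\CC_0+(\CC_1-\CC_0)\chi_\Om$, and $\hn$ for the symmetric gradient. By a
background solution we mean a polynomial vector field $H$ with
$\nabla\cdot(\CC_0\hn H)=0$. It produces the displacement $u$ determined by
\begin{equation}\label{eq:trans}
\begin{cases}
\nabla\cdot(\CC_\Om\hn u)=0&\text{in }\RR^2,\\
u(x)-H(x)=O(|x|^{-1})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The far field of $u-H$ is encoded by the elastic moment tensors (EMTs) of $\Om$;
see \cite{AK,AKNT}.

The lowest-order EMTs locate the inclusion and give its size \cite{AKNT,KKL}.
Finer features are found from the change of the EMTs under a deformation of
$\p\Om$ of size $\eps$. Lim and Yu \cite{LY} expressed the leading part of this
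change as a boundary integral, with an error $O(\eps^{1+\delta})$. As in
\cite{ABFKL}, their argument rests on the gradient estimates of Li and Nirenberg
\cite{LN}. Lagha, Triki and Zribi \cite{LTZ} avoided these estimates and reached
the error $O(\eps^2)$ for $C^1$ deformations by expanding the layer potentials in
$\eps$. A third route is to pull the equation back to a fixed domain,
differentiate it, and convert the resulting volume integral into a boundary
integral \cite{Aspri,HP,KW}. On each route, explicit formulas still require a
separate solution of \eqref{eq:trans} for the reference shape.

For the conductivity problem, explicit formulas near a disk or an ellipse were
obtained in \cite{AKLZ,CKL}. In elasticity, first-order fields for nearly circular
inclusions were computed by Gao \cite{Gao}, and the explicit recovery of a
perturbed disk from its EMTs is the main result of Cho and Lim
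\cite[Theorems 5.1 and 5.2]{CL}. Their proof combines the Lim--Yu formula with
series expansions of the interior and exterior single-layer potentials of a disk
and of their tractions.

Here we reprove these two theorems, for Lipschitz rather than H\"older-$C^1$
perturbations and with $\delta=1$ (Theorems \ref{thm:asymp} and
\ref{thm:recovery}). We compose an explicit field with the radial map that takes
$\Om$ onto the disk, and use the result as a trial solution of \eqref{eq:trans}. In
complex notation its residual is, up to $O(\eps)$, an integral that vanishes
identically. At $\eps=0$ this solves the disk problem, without matching tractions.
For $\eps>0$ it supplies all the control of $u$ that we need. The formulas then
follow by integrating a trigonometric polynomial over the thin region between
$\Om$ and the disk. The only result we quote is the representation
\eqref{eq:layer}, which is needed to define the EMTs.

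Several ingredients have a history. Transporting a field by a change of domain is
standard in shape optimization \cite{HP}, and correcting a functional by a residual
is standard in error analysis \cite{GS}. The identity \eqref{eq:null} is the null
Lagrangian familiar from the theory of composites \cite{Milton}. The disk solution
is obtained by the classical device of reflection in the circle \cite{HH,Mus}. It
agrees with the solution in \cite[Section 4.2]{CL}, and our final evaluation on the
circle is a scalar form of the one made there. Our contribution is the way these
ingredients are combined, in particular Lemma \ref{lem:key}.

Section \ref{sec:pre} recalls the EMTs and compares those of two inclusions, and
Section \ref{sec:complex} rewrites the elastic energy in complex variables. The
trial field is treated in Section \ref{sec:disk}. The recovery formulas are stated
and proved in Section \ref{sec:recovery}, and Section \ref{sec:conclusion}
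concludes.

\section{Preliminaries}\label{sec:pre}
\subsection{Elastic moment tensors}
For a symmetric matrix $a$ we have
$\CC_0a=\lambda\operatorname{tr}(a)I+2\mu a$, and likewise for $\CC_1$. Throughout,
$\mu$, $\tmu$, $\lambda+\mu$ and $\tlambda+\tmu$ are positive. We also keep the
conditions $(\lambda-\tlambda)(\mu-\tmu)\ge0$ and $\tlambda>0$ of \cite{CL}, which
serve only to guarantee \eqref{eq:layer}. Let
\[
\Gamma(x)=\frac{\alpha}{2\pi}\log|x|\,I-\frac{\beta}{2\pi}\frac{x\otimes x}{|x|^2},
\qquad\text{where}\quad
\alpha+\beta=\frac1\mu,\quad \alpha-\beta=\frac1{\lambda+2\mu},
\]
be the fundamental solution of $\nabla\cdot\CC_0\hn$. Problem \eqref{eq:trans} has a
unique solution $u\in H^1_{\rm loc}$. Moreover, there is a unique
$\varphi\in L^2(\p\Om)^2$, orthogonal to the rigid displacements, such that
\begin{equation}\label{eq:layer}
u=H+\mathcal S[\varphi]\quad\text{in }\RR^2\setminus\overline\Om,
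\qquad
\mathcal S[\varphi](x)=\int_{\p\Om}\Gamma(x-y)\varphi(y)\,d\sigma(y);
\end{equation}
see \cite{AK,ES}. For a second background solution $F$, the \emph{contracted EMT}
is the real bilinear form
\[
E_\Om(H,F)=\int_{\p\Om}F\cdot\varphi\,d\sigma .
\]
The individual EMTs are the moments of the densities that belong to monomial data.
Thus, by linearity, $E_\Om(H,F)$ is their sum weighted by the Taylor coefficients
of $H$ and $F$, as in \cite[Section 3.1]{CL}.

\subsection{Comparison of two inclusions}
Let $X$ consist of the fields $f\in H^1_{\rm loc}(\RR^2)^2$ with $f=O(|x|^{-1})$
and $\nabla f=O(|x|^{-2})$ at infinity. Cutting off and mollifying shows that
$C_c^\infty$ fields are dense in $X$ for the norm $\|\nabla f\|_{L^2}$. Since
$\varphi$ has mean zero, $w_H:=u-H$ lies in $X$. Integrals with no indicated domain
are over $\RR^2$. Put
\[
B(f,\phi)=(\CC_1-\CC_0)\hn f:\hn\phi,\qquad
R_H(f,\phi)=\int\CC_0\hn f:\hn\phi+\int_\Om B(H+f,\phi).
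\]
We call $R_H(f,\cdot)$ the residual of $f$. Subtracting the weak equation of $H$
from that of $u$ and using density, we get
\begin{equation}\label{eq:weak}
R_H(w_H,\phi)=0\qquad\text{for all }\phi\in X.
\end{equation}

Part (a) of the next lemma is well known \cite{AK}. For $f=w_H$, part (b) is the
identity of Lim and Yu recalled in \cite[Lemma 2.1]{CL}. We will use it with an
explicit $f$ instead.

\begin{lemma}\label{lem:compare}
\textup{(a)} We have $E_\Om(H,F)=E_\Om(F,H)=\int_\Om B(H+w_H,F)$.

\textup{(b)} Let $D$ be another inclusion of the same material, and let $w_F^0$ be
the field $w_F$ that corresponds to $D$. Then, for every $f\in X$,
\begin{equation}\label{eq:compare}
E_\Om(H,F)-E_D(H,F)=\int(\chi_\Om-\chi_D)\,B(H+f,F+w_F^0)+R_H(f,w_F-w_F^0).
\end{equation}
\end{lemma}

\begin{proof}
The field $s=\mathcal S[\varphi]$ belongs to $H^1_{\rm loc}(\RR^2)^2$ and solves
$\nabla\cdot(\CC_0\hn s)=\varphi\,d\sigma$. Take $\phi\in C_c^\infty$ equal to $F$
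near $\overline\Om$. As $w_H-s$ is supported in $\overline\Om$ and $F$ is a
background solution, $\int\CC_0\hn(w_H-s):\hn\phi=0$. Hence, by \eqref{eq:weak},
\[
E_\Om(H,F)=-\int\CC_0\hn s:\hn\phi=-\int\CC_0\hn w_H:\hn\phi
=\int_\Om B(H+w_H,F).
\]
Now let $J_\Om(f,\phi)=\int\CC_0\hn f:\hn\phi+\int_\Om B(H+f,F+\phi)$ for
$f,\phi\in X$, so that
\[
J_\Om(f,\phi)=\int_\Om B(H+f,F)+R_H(f,\phi)=\int_\Om B(F+\phi,H)+R_F(\phi,f).
\]
By \eqref{eq:weak}, the first expression gives $J_\Om(w_H,w_F)=E_\Om(H,F)$, and the
second gives $J_\Om(f,w_F)=E_\Om(F,H)$ for every $f$. This proves (a). It also shows
that the left side of \eqref{eq:compare} equals $J_\Om(f,w_F)-J_D(f,w_F^0)$. Adding
and subtracting $J_\Om(f,w_F^0)$ gives (b).
\end{proof}

\section{Complex-variable formulation}\label{sec:complex}
We write points as $z=x_1+\rmi x_2$ and vector fields as $f=f_1+\rmi f_2$, and set
$\ip{a}{b}=\Re(a\bar b)$. The trace of $\hn f$ is $2\Re\dz f$, and the first row of
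its trace-free part is $(\Re\dzb f,\Im\dzb f)$. Therefore
\begin{equation}\label{eq:density}
\CC_0\hn f:\hn\phi=4(\lambda+\mu)(\Re\dz f)(\Re\dz\phi)+4\mu\ip{\dzb f}{\dzb\phi},
\end{equation}
and the same holds for $\CC_1$ with $\tlambda,\tmu$. An antiholomorphic polynomial
$H$ is harmonic and divergence free, hence a background solution, and
\begin{equation}\label{eq:B}
B(H,\phi)=4(\tmu-\mu)\ip{\dzb H}{\dzb\phi}.
\end{equation}

Our main tool is the identity
\begin{equation}\label{eq:null}
\int\ip{\dz f}{\dz\phi}=\int\ip{\dzb f}{\dzb\phi},\qquad f,\phi\in X.
\end{equation}
For $C_c^\infty$ fields both sides equal $-\frac14\int\ip{\Delta f}{\phi}$, and the
general case follows by density. Since
$|\nabla\phi|^2=2|\dz\phi|^2+2|\dzb\phi|^2$, it gives Korn's inequality in the form
\begin{equation}\label{eq:korn}
\int\CC_\Om\hn\phi:\hn\phi\ \ge\ 4\min(\mu,\tmu)\,\|\dzb\phi\|_{L^2}^2
=\min(\mu,\tmu)\,\|\nabla\phi\|_{L^2}^2 .
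\end{equation}
It also turns the integral of \eqref{eq:density} into
\begin{equation}\label{eq:Lambda}
\int\CC_0\hn f:\hn\phi=4\int\ip{\Lambda\dz f}{\dz\phi},\qquad
\Lambda\zeta:=(\lambda+2\mu)\Re\zeta+\rmi\mu\Im\zeta .
\end{equation}
By the definition of $\alpha$ and $\beta$, we have
$\Lambda^{-1}\zeta=\alpha\zeta-\beta\bar\zeta$.

\section{Transmission problem for a perturbed disk}\label{sec:disk}
In this section $D$ is the unit disk and
\[
\Om=\{re^{\rmi\theta}:0\le r<1+\eps h(\theta)\},\qquad 0\le\eps\le\tfrac12,
\]
where $h$ is real, $2\pi$-periodic and Lipschitz, with $|h|\le1$ and $|h'|\le1$.
We take $H=\overline{qz^n}$ with $n\ge1$ and $|q|=1$. From now on, $C$ and the
constants in $O(\cdot)$ depend only on the Lam\'e constants and the degrees of the
background solutions. Set
\begin{equation}\label{eq:constants}
M_1=\frac1{\tmu\alpha+\mu\beta},\qquad c=(\tmu-\mu)M_1,\qquad M_2=-c\beta .
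\end{equation}
Because $\mu(\alpha+\beta)=1$, we have $1-c\alpha=M_1$.

\subsection{The trial field}
Define two pairs of functions, the exterior ones for $z\ne0$, by
\begin{equation}\label{eq:pairs}
\begin{aligned}
g^i&=H,&\qquad w_H^i&=-c\alpha g^i,\\
g^e&=\bar q\,z^{-n},&\qquad
w_H^e&=-c\alpha g^e+c\beta\Big(z-\frac1{\bar z}\Big)\overline{\dz g^e}.
\end{aligned}
\end{equation}
On $\p D$ we have $z=1/\bar z$, so $g^i=g^e$ and $w_H^i=w_H^e$ there. Since $g^i$,
$1/\bar z$ and $\overline{\dz g^e}$ are antiholomorphic, we have
$\dz w_H^i=\dz g^i=0$ and
$\dz w_H^e=-c(\alpha\dz g^e-\beta\overline{\dz g^e})$. Thus
\begin{equation}\label{eq:identities}
\Lambda\dz w_H^i=-c\,\dz g^i,\qquad \Lambda\dz w_H^e=-c\,\dz g^e,\qquad
H+w_H^i=M_1H,\qquad \dzb g^e=0 .
\end{equation}

The Lipschitz map $T(z)=z/(1+\eps h(\arg z))$, $T(0)=0$, sends $\Om$ onto $D$ and
$\p\Om$ onto $\p D$. Put
\[
(G,W_H)=
\begin{cases}
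(g^i\circ T,\ w_H^i\circ T)&\text{in }\Om,\\
(g^e\circ T,\ w_H^e\circ T)&\text{in }\RR^2\setminus\Om.
\end{cases}
\]
Both functions are continuous across $\p\Om$ and belong to $X$. With
$\rho(z)=(1+|z|)^{-2}\in L^2(\RR^2)$, we have almost everywhere
\begin{equation}\label{eq:chain}
(\nabla G,\nabla W_H)=O(\eps\rho)+
\begin{cases}
(\nabla g^i,\nabla w_H^i)&\text{in }\Om,\\
(\nabla g^e,\nabla w_H^e)&\text{in }\RR^2\setminus\Om.
\end{cases}
\end{equation}
This is the chain rule and the mean value theorem on the radial segment from $z$ to
$T(z)$. Indeed, $T(z)-z=O(\eps|z|)$ and $\nabla T-I=O(\eps)$. The interior functions
are polynomials. Each exterior function $f$ is a sum of homogeneous terms of degree
at most $-1$, so $|\nabla f|+|z||\nabla^2f|=O(\rho)$ for $|z|\ge\frac12$. Finally,
for $z\notin\Om$ the points of the segment have modulus at least
$\max(\frac12,\frac23|z|)$.

\subsection{The residual estimate}
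\begin{lemma}\label{lem:key}
The solution $w_H^0$ for the disk equals $w_H^i$ in $D$ and $w_H^e$ outside $D$.
Moreover,
\begin{align}
|R_H(W_H,\phi)|&\le C\eps\int\rho\,|\nabla\phi|\qquad\text{for all }\phi\in X,
\label{eq:residual}\\
\int\rho\,|\nabla(w_H-w_H^0)|&\le C\eps .\label{eq:stability}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, \eqref{eq:identities} and \eqref{eq:B}, we have, both inside
and outside $\Om$,
\[
\Lambda\dz W_H=-c\,\dz G+O(\eps\rho),\qquad
\chi_\Om B(H+W_H,\phi)=4c\ip{\dzb G}{\dzb\phi}+O(\eps\rho|\nabla\phi|).
\]
Hence \eqref{eq:Lambda} gives
\[
R_H(W_H,\phi)=4c\int\big(\ip{\dzb G}{\dzb\phi}-\ip{\dz G}{\dz\phi}\big)
+O\Big(\eps\int\rho\,|\nabla\phi|\Big).
\]
The first integral is zero by \eqref{eq:null}, which proves \eqref{eq:residual}.

Take $\phi=W_H-w_H$. By \eqref{eq:weak},
$R_H(W_H,\phi)=\int\CC_\Om\hn\phi:\hn\phi$. So \eqref{eq:korn},
\eqref{eq:residual} and the Cauchy--Schwarz inequality yield
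\[
\|\nabla(W_H-w_H)\|_{L^2}\le C\eps .
\]
The case $\eps=0$ is the first assertion, since fields in $X$ vanish at infinity.
For general $\eps$ we get $\int\rho\,|\nabla(W_H-w_H)|\le C\eps$. Finally,
\eqref{eq:chain} shows that $\nabla(W_H-w_H^0)$ is $O(\eps\rho)$ off the symmetric
difference $\Om\triangle D$ and is $O(1)$ on it. That set has area $O(\eps)$, and
\eqref{eq:stability} follows.
\end{proof}

\section{Analytic shape recovery}\label{sec:recovery}
\subsection{Modified EMTs}\label{subsec:modified}
Now let $D$ be the disk with center $a_0$ and radius $\gamma$. With $q_1=1$ and
$q_2=\rmi$, the modified EMTs of \cite{CL} and their differences are
\[
\widetilde\EE_{nm}^{(t,s)}(\Om)
=E_\Om\Big(\overline{q_t(z-a_0)^n},\ \overline{q_s(z-a_0)^m}\Big),\qquad
\Delta_{nm}^{(t,s)}=\widetilde\EE_{nm}^{(t,s)}(\Om)-\widetilde\EE_{nm}^{(t,s)}(D),
\]
for $n,m\ge1$ and $t,s\in\{1,2\}$. The complex contracted EMTs
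$\EE_{nm}^{(t,s)}(\Om)$ are defined in the same way with $0$ in place of $a_0$.

By Lemma \ref{lem:compare}(a), the substitution $z\mapsto(z-a_0)/\gamma$ reduces $D$
to the unit disk and divides $\widetilde\EE_{nm}^{(t,s)}$ by $\gamma^{n+m}$. Inside
the disk $u=M_1H$, by Lemma \ref{lem:key}. So Lemma \ref{lem:compare}(a) and
\eqref{eq:B} give
\begin{equation}\label{eq:diskEMT}
\widetilde\EE_{nm}^{(t,s)}(D)
=4cnm\gamma^{n+m}\Re\Big(\bar q_tq_s\int_{|z|<1}\bar z^{\,n-1}z^{m-1}\Big)
=4\pi cn\gamma^{2n}\delta_{nm}\delta_{ts}.
\end{equation}
Next, with $d_j=q_t\binom nj(-a_0)^{n-j}$,
\[
\overline{q_t(z-a_0)^n}=\text{const}
+\sum_{j=1}^n\Big((\Re d_j)\,\overline{q_1z^j}+(\Im d_j)\,\overline{q_2z^j}\Big).
\]
By Lemma \ref{lem:compare}(a), $E_\Om$ is symmetric and vanishes on constants.
Consequently, the numbers $\EE_{nm}^{(t,s)}(\Om)$ with $1\le m\le n\le K$ and
$t,s\in\{1,2\}$ determine explicitly all $\Delta_{nm}^{(t,s)}$ with $n,m\le K$.

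\subsection{Explicit formulas for the shape perturbation}
Let $h$ be a real, $2\pi$-periodic Lipschitz function with Fourier coefficients
$\widehat h_k=\frac1{2\pi}\int_0^{2\pi}h(\theta)e^{-\rmi k\theta}d\theta$, and let
$\p\Om$ be the curve
\begin{equation}\label{eq:boundary}
z(\theta)=a_0+\gamma\big(1+\eps h(\theta)\big)e^{\rmi\theta},
\qquad |h|\le1,\quad|h'|\le1,\quad 0<\eps\le\tfrac12 .
\end{equation}
The bounds on $h$ are only a normalization, since $\Om$ depends only on the product
$\eps h$. The constants below are independent of $a_0$, $\gamma$, $h$ and $\eps$. In
particular, $D$ may be the disk that is fitted to the lowest-order EMTs of $\Om$ in
\cite{CL}.

\begin{theorem}\label{thm:asymp}
Let $\Om$ be given by \eqref{eq:boundary}, and $M_1,M_2$ by \eqref{eq:constants}.
For all $n,m\ge1$,
\begin{align*}
&\Delta_{nm}^{(1,1)}+\Delta_{nm}^{(2,2)}
-\rmi\big(\Delta_{nm}^{(1,2)}-\Delta_{nm}^{(2,1)}\big)\\
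&\qquad=16\pi nm\gamma^{n+m}(\tmu-\mu)M_1\,\eps\widehat h_{n-m}
+O(\gamma^{n+m}\eps^2),\\[1mm]
&\Delta_{nm}^{(1,1)}-\Delta_{nm}^{(2,2)}
+\rmi\big(\Delta_{nm}^{(1,2)}+\Delta_{nm}^{(2,1)}\big)\\
&\qquad=16\pi nm\gamma^{n+m}(\tmu-\mu)M_1M_2\,\eps\widehat h_{n+m+2}
+O(\gamma^{n+m}\eps^2).
\end{align*}
\end{theorem}

This is \cite[Theorem 5.1]{CL} with $\delta=1$; the integral
$\int_{\p D}\varphi_{-k}h_{\p D}\,d\sigma$ that appears there equals
$2\pi\gamma\widehat h_k$. We prove it after stating the recovery theorem.

\begin{theorem}\label{thm:recovery}
Let $\Om$ be given by \eqref{eq:boundary}, let $\tmu\ne\mu$, and let $K\ge1$. The
data $\EE_{nm}^{(t,s)}(\Om)$, $1\le m\le n\le K$, $t,s\in\{1,2\}$, determine the
quotients in
\begin{align}
\eps\widehat h_{n-m}&=
\frac{\Delta_{nm}^{(1,1)}+\Delta_{nm}^{(2,2)}
-\rmi\big(\Delta_{nm}^{(1,2)}-\Delta_{nm}^{(2,1)}\big)}
{16\pi nm\gamma^{n+m}(\tmu-\mu)M_1}+O(\eps^2),\label{eq:rec1}\\
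\eps\widehat h_{n+m+2}&=
\frac{\Delta_{nm}^{(1,1)}-\Delta_{nm}^{(2,2)}
+\rmi\big(\Delta_{nm}^{(1,2)}+\Delta_{nm}^{(2,1)}\big)}
{16\pi nm\gamma^{n+m}(\tmu-\mu)M_1M_2}+O(\eps^2),\label{eq:rec2}
\end{align}
and these formulas hold for $n,m\le K$. Let $b_k$ be the quotient in
\eqref{eq:rec1} for $(n,m)=(k+1,1)$. Then the curve
\[
z_K(\theta)=a_0+\gamma\Big(1+b_0+2\Re\sum_{k=1}^{K-1}b_ke^{\rmi k\theta}\Big)
e^{\rmi\theta}
\]
approximates $\p\Om$, with
$\max_\theta|z_K(\theta)-z(\theta)|\le\gamma\,(C_K\eps^2+2\eps K^{-1/2})$. Here
$C_K$ depends only on $K$ and the Lam\'e constants.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By scaling we may assume $a_0=0$ and $\gamma=1$. Let $H=\overline{qz^n}$ and
$F=\overline{pz^m}$ with $|q|=|p|=1$, and apply \eqref{eq:compare} with $f=W_H$.
Its last term is $O(\eps^2)$, by \eqref{eq:residual} for $H$ and
\eqref{eq:stability} for $F$.

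The remaining integral is over $\Om\triangle D$, which lies within distance $\eps$
of $\p D$. By \eqref{eq:chain}, \eqref{eq:identities} and Lemma \ref{lem:key}, the
function $B(H+W_H,F+w_F^0)$ equals, up to $O(\eps)$,
\[
B(M_1H,\,F+w_F^e)\quad\text{on }\Om\setminus D,\qquad
B(H+w_H^e,\,M_1F)\quad\text{on }D\setminus\Om .
\]
Both expressions are smooth for $\frac12\le|z|\le\frac32$. At the cost of another
$O(\eps)$, we replace their values at $re^{\rmi\theta}$ by those at
$e^{\rmi\theta}$. There the factor $z-1/\bar z$ in \eqref{eq:pairs} vanishes, and
its $\bar z$-derivative is $e^{2\rmi\theta}$, so
\[
\dzb H=n\bar q\,e^{-\rmi(n-1)\theta},\qquad
\dzb(F+w_F^e)=m\bar p\,e^{-\rmi(m-1)\theta}+M_2\,mp\,e^{\rmi(m+3)\theta}.
\]
By \eqref{eq:B}, the first expression at $e^{\rmi\theta}$ is
\[
P(\theta)=4cnm\Re\Big(\bar qp\,e^{-\rmi(n-m)\theta}
+M_2\,\bar q\bar p\,e^{-\rmi(n+m+2)\theta}\Big).
\]
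This is unchanged when $(n,q)$ and $(m,p)$ are exchanged, so the second expression
has the same value. In polar coordinates we obtain
\begin{align*}
E_\Om(H,F)-E_D(H,F)
&=\int_0^{2\pi}P(\theta)\int_1^{1+\eps h(\theta)}r\,dr\,d\theta+O(\eps^2)\\
&=\Re\big(\bar qp\,A_1+\bar q\bar p\,A_2\big)+O(\eps^2),
\end{align*}
where $A_1=8\pi cnm\,\eps\widehat h_{n-m}$ and
$A_2=8\pi cnmM_2\,\eps\widehat h_{n+m+2}$. Taking $q,p\in\{1,\rmi\}$ gives, up to
$O(\eps^2)$,
\begin{align*}
\Delta_{nm}^{(1,1)}&=\Re(A_1+A_2),&\Delta_{nm}^{(1,2)}&=\Im(A_2-A_1),\\
\Delta_{nm}^{(2,2)}&=\Re(A_1-A_2),&\Delta_{nm}^{(2,1)}&=\Im(A_2+A_1).
\end{align*}
The two combinations in the theorem are therefore $2A_1+O(\eps^2)$ and
$2A_2+O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recovery}]
The data determine the quotients by Section \ref{subsec:modified}. Since $\beta>0$
and $\tmu\ne\mu$, the denominators are nonzero, and Theorem \ref{thm:asymp} gives
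\eqref{eq:rec1} and \eqref{eq:rec2}. In particular,
$b_k=\eps\widehat h_k+O(\eps^2)$. It remains to bound the tail of the Fourier series
of $h$. By the Cauchy--Schwarz inequality and Parseval's identity for $h'$,
\[
\sum_{|k|\ge K}|\widehat h_k|
\le\Big(\sum_{|k|\ge K}k^{-2}\Big)^{1/2}\Big(\sum_kk^2|\widehat h_k|^2\Big)^{1/2}
\le2K^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{CL} the condition $\tmu\neq\mu$ is implicit, as the formulas
divide by $\tmu-\mu$. The term $k=0$ is printed there inside the doubled sum. We
count it once, as the Fourier series of $h$ requires.
\end{remark}

\begin{remark}
The order $\eps^2$ cannot be improved when $\tmu\ne\mu$. For $h\equiv1$, formula
\eqref{eq:diskEMT} gives
$\Delta_{nn}^{(1,1)}=\Delta_{nn}^{(2,2)}
=4\pi cn\gamma^{2n}\big((1+\eps)^{2n}-1\big)$,
whose $\eps^2$ coefficient is nonzero.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
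We derived the recovery formulas of Cho and Lim from the weak form of the
transmission problem and one explicit trial field. The residual of that field is
small because of the integration by parts \eqref{eq:null}, and it enters the EMTs
only at second order. The true displacement is never estimated pointwise near the
interface. This is why a Lipschitz boundary suffices and why the error is uniform
over all perturbations satisfying \eqref{eq:boundary}.

\end{document}
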